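\documentclass[oneside,reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\dH}{\,d\mathcal{H}^1}

\begin{document}

\title[Degenerate points of axisymmetric flow with vorticity]{The free boundary of steady axisymmetric flow with vorticity near the degenerate point: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Du, Huang and Pu, of the degenerate points on the free surface of a steady axisymmetric inviscid flow with gravity and general vorticity. A flux inequality confines the rescaled free boundary to finitely many rays, after which every limit is taken by bounded convergence. On the axis, away from the origin, the blow-up limit comes from the mean value inequality in $\R^5$, and it is unique and nonzero. At the stagnation points and at the origin, one integral estimate gives homogeneity. The Stokes corner and the Garabedian bubble then follow from Sturm comparison.
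\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
The stream function $\psi$ of a steady axisymmetric ideal flow without swirl, under gravity and with a free surface, solves
\begin{equation}\label{P}
\begin{cases}
\dv\left(\dfrac1x\nabla\psi\right)=-xf(\psi)&\text{in }\Omega\cap\{\psi>0\},\\[6pt]
|\nabla\psi|^2=-x^2y&\text{on }\Gamma:=\Omega\cap\{x>0\}\cap\partial\{\psi>0\}.
\end{cases}
\end{equation}
Here $x$ is the distance to the axis, $y$ is the height, $\Omega$ is relatively open in $\{x\ge0\}$, and the vorticity function $f$ is continuous. We call $\{\psi>0\}$ the water and $\{\psi=0\}$ the air. A point $X_0=(x_0,y_0)\in\Omega\cap\overline\Gamma$ is \emph{degenerate} if $x_0y_0=0$. There are three types:
\begin{align*}
&\text{Type 1.}\quad x_0>0,\ y_0=0\quad\text{(a stagnation point)};\\
&\text{Type 2.}\quad x_0=0,\ y_0<0\quad\text{(an axis point other than the origin)};\\
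&\text{Type 3.}\quad x_0=y_0=0\quad\text{(the origin)}.
\end{align*}

The study of Type 1 goes back to Stokes' conjecture that a planar wave of greatest height has a corner of $120^\circ$. It was proved by Amick, Fraenkel and Toland \cite{AFT} and by Plotnikov \cite{Pl}. V\u arv\u aruc\u a and Weiss \cite{VW11,VW12} introduced a blow-up method based on Weiss's monotonicity formula \cite{W}. In \cite{VW14} they applied it to \eqref{P} with $f=0$, and identified the nonzero profile at the origin as the pointed bubble of Garabedian \cite{G}. Du, Huang and Pu \cite{DHP} extended the classification to continuous $f$. Later work treats flat points \cite{DY23}, compressible flow \cite{DY26}, and, for the non-axisymmetric problem, cusps \cite{DPY} and the gradient bound \cite{DYZ}. These papers also rest on monotonicity formulas.

The proofs in \cite{VW14,DHP} use a separate monotonicity formula for each type. They then prove strong convergence of the gradients and use compactness in $BV$ for the water region. On the axis they pass to a velocity potential and analyze the general solution of Legendre's equation, including its singular behavior and a Wronskian identity. The free boundary curve is located last.

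Our purpose is to reprove the three theorems of \cite{DHP} with less. There are three changes.
\begin{enumerate}
\item We locate the curve \emph{first}. A flux inequality, valid up to the axis, keeps the rescaled curve near finitely many rays. Off these rays everything converges pointwise. This replaces both compactness arguments, and the existence of the weighted density becomes a by-product.
\item For Type 2, the same inequality says that $\psi/x^2$ is, up to a quadratic, a bounded subharmonic function on a ball of $\R^5$. This determines the blow-up limit, with no monotonicity formula, domain variation or differential equation.
\item Types 1 and 3 share one homogeneity estimate. For Type 3, comparison with the polynomials $1-z^2$ and $z(1-z^2)$ replaces the velocity potential and the case analysis of Legendre functions.
\end{enumerate}

Several ingredients are borrowed. Lemma \ref{hom} is Weiss's computation in integrated form, and Lemma \ref{limit}(ii) is the edge computation of \cite{VW11,VW14,DHP}. The measure behind Lemma \ref{flux} is that of Alt and Caffarelli \cite{AC}, and the cutoff in its proof is standard (see, for example, \cite{DPY}). Bounding this measure below by the length of the curve is an idea of \cite{VW11,VW12}, also used in \cite{DHP} away from the axis. The lift to $\R^5$ is classical in the theory of vortex rings \cite{Ni,AF}. No result of these papers is used in our proofs.

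\subsection{Definitions and notations}
We write $X=(x,y)$, $O=(0,0)$, $B_r=B_r(O)$ and $B_r^+(X_0)=B_r(X_0)\cap\{x>0\}$. The circular part of the boundary of the last set is $\partial B_r^+(X_0)$. Further, $I_E$ is the characteristic function of $E$, $y^+=\max(y,0)$, $y^-=\min(y,0)$, and $F(s)=\int_0^sf$. Polar coordinates $(\rho\sin\theta,\rho\cos\theta)$ are centered at $X_0$ before rescaling and at $O$ afterwards.

\begin{definition}\label{weak}
A continuous function $\psi\ge0$ on $\Omega$, with weak gradient such that $(\psi^2+|\nabla\psi|^2)/x$ is locally integrable, is a \emph{weak solution} of \eqref{P} if the following hold.

(i) $\psi=0$ on the axis. In $\{\psi>0\}$, $\psi$ is $C^2$ and solves the equation in \eqref{P}.

(ii) For each $\eta\in C^1_0(\Omega;\R^2)$ with $\eta_1=0$ on the axis,
\begin{equation}\label{DV}
\int_\Omega\Big(|\nabla\psi|^2\dv\frac\eta x-\frac2x\nabla\psi\cdot D\eta\,\nabla\psi-I_{\{\psi>0\}}\dv(xy\eta)-2F(\psi)\dv(x\eta)\Big)dX=0.
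\end{equation}

(iii) $\Gamma\subset\{y\le0\}$. The set $\Gamma\cap\{y<0\}$ is locally a $C^{2,\alpha}$ curve, on which the boundary condition in \eqref{P} holds from each side occupied by water.
\end{definition}

By boundary regularity, $\psi$ is $C^1$ up to $\Gamma\cap\{y<0\}$ from each side, so (iii) makes sense.

\begin{remark}
This is the notion in \cite[Definitions 1.2, 1.3 and Remark 1.1]{DHP}, without a condition on the limits of $\nabla\psi/x$ at the axis, which we do not need. Where $\Gamma$ separates water from air, the boundary condition follows from \eqref{DV}. Where there is water on both sides it does not follow, but \cite{DHP} uses it on all smooth parts, and it cannot be dropped. Indeed, near $(0,-1)$ the function $x^2|y+1|$ meets all the other requirements with $f=0$, and its free boundary is perpendicular to the axis.
\end{remark}

To treat the types together, let
\[
(p,q)=(0,1),\ (1,0),\ (1,1)\quad\text{for Types 1, 2, 3},\qquad \kappa=1+p+\tfrac q2,\qquad k=2+p+q.
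\]
Thus $\kappa=\frac32,2,\frac52$ and $k=3,3,4$, and always $2\kappa=k+p$. The rescalings of $\psi$ are
\[
\psi_r(X)=r^{-\kappa}\psi(X_0+rX),
\]
and a locally uniform limit $\psi_0$ along a sequence $r_m\to0$ is a \emph{blow-up limit}. The \emph{weighted density} is the limit $\D(0+)$ of
\[
\D(r)=r^{-k}\int_{B_r^+(X_0)}\Big(\frac{|\nabla\psi|^2}x-xyI_{\{\psi>0\}}-x\psi f(\psi)\Big)dX-\kappa r^{-k-1}\int_{\partial B_r^+(X_0)}\frac{\psi^2}x\dH .
\]
For the three types, this is the function called $\D^y$, $\D^x$, $\D^{xy}$ in \cite{DHP}.

Let $P_{3/2}$ be the Legendre function of the first kind. Let $z^*\in(-1,0)$ be the zero of $P_{3/2}'$, and $\theta^*=\arccos z^*\approx114.8^\circ$. The Stokes and Garabedian profiles are
\begin{align*}
U_S&=\frac{\sqrt2}3x_0\,\rho^{3/2}\cos\Big(\frac32(\theta-\pi)\Big)I_{\Sigma_S},&\Sigma_S&=\Big\{\frac{2\pi}3<\theta<\frac{4\pi}3\Big\},\\
U_G&=C_0\,\rho^{5/2}\sin^2\theta\,P_{3/2}'(\cos\theta)\,I_{\Sigma_G},&\Sigma_G&=\{0<\theta<\theta^*\},
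\end{align*}
where $C_0=4\sqrt{-z^*}/(15|P_{3/2}(z^*)|)$.

\subsection{Main results}
We make the two assumptions of \cite{DHP} at the degenerate point $X_0$.

\begin{assumption}\label{A1}
$|\nabla\psi|^2\le Cx^2(|y|+|x-x_0|)$ in $B^+_{r_0}(X_0)$ for some $r_0,C>0$.
\end{assumption}

\begin{assumption}\label{A2}
Near $X_0$ the free boundary is a continuous injective curve through $X_0$. That is, there are a compact interval $J\ni0$ and a continuous injective map $g=(g_1,g_2):J\to\Gamma\cup\{X_0\}$, with $g(0)=X_0$, whose image contains all points of $\Gamma$ near $X_0$.
\end{assumption}

The parts $t>0$ and $t<0$ of the curve are its \emph{branches}. There are one or two, and limits in $t$ are taken within $J$.

In the following theorems $\psi$ is a weak solution satisfying Assumptions \ref{A1} and \ref{A2}. Each theorem includes the assertion that $\D(0+)$ exists and that the whole family $\psi_r$ converges to $\psi_0$ as $r\to0$. The convergence is locally uniform and strong in $W^{1,2}_{loc}$, with weight $1/x$ for Types 2 and 3. Table \ref{tab} summarizes the results.

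\begin{table}[ht]
\caption{Blow-up limits, densities and profiles}\label{tab}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|l|}
\hline
Type&$\psi_0$&$\D(0+)$&Free boundary\\ \hline
1&$U_S$&$x_0/\sqrt3$&Stokes corner\\
&$0$&$\pm2x_0/3$&horizontally flat\\
&$0$&$0$&horizontal (flat or cusp)\\ \hline
2&$cx^2$, $c>0$&$-2y_0/3$&single or double vertical cusp\\ \hline
3&$U_G$&$-\frac18\sin^2\theta^*$&Garabedian pointed bubble\\
&$0$&$\pm1/8$&horizontally flat\\
&$0$&$0$&horizontal (flat or cusp)\\ \hline
\end{tabular}
\end{table}

\begin{theorem}[Type 1]\label{T1}
Let $X_0$ be of Type 1. Then $g_1(t)\ne x_0$ for small $t\neq0$, and exactly one of the following holds.

\textbf{Case 1.} $\D(0+)=-x_0\int_{B_1\cap\Sigma_S}y\,dX$ and $\psi_0=U_S$. There are two branches, and $g_2/(g_1-x_0)$ tends to $1/\sqrt3$ along one and to $-1/\sqrt3$ along the other.

\textbf{Case 2.} $\D(0+)=-x_0\int_{B_1}y^\pm\,dX$ for one of the signs, and $\psi_0=0$. There are two branches, $g_2/(g_1-x_0)\to0$, and $g_1-x_0$ changes sign at $t=0$.

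\textbf{Case 3.} $\D(0+)=0$, $\psi_0=0$ and $g_2/(g_1-x_0)\to0$. Here $g_1-x_0$ either changes sign (a flat point) or does not (a cusp).
\end{theorem}

\begin{theorem}[Type 2]\label{T2}
Let $X_0$ be of Type 2. Then $\D(0+)=-y_0\int_{B_1^+}x\,dX$ and $\psi_0=cx^2$ with $c>0$. Moreover, $g_2(t)\ne y_0$ for small $t\ne0$, and $g_1/(g_2-y_0)\to0$. If there are two branches, then $g_2-y_0$ changes sign at $t=0$.
\end{theorem}

\begin{theorem}[Type 3]\label{T3}
Let $X_0=O$. Then $g_1(t)>0$ for $t\ne0$, and exactly one of the following holds.

\textbf{Case 1.} $\D(0+)=-\int_{B_1^+\cap\Sigma_G}xy\,dX$, $\psi_0=U_G$ and $g_2/g_1\to\cot\theta^*$.

\textbf{Case 2.} $\D(0+)=-\int_{B_1^+}xy^\pm\,dX$ for one of the signs, $\psi_0=0$ and $g_2/g_1\to0$.

\textbf{Case 3.} $\D(0+)=0$, $\psi_0=0$ and $g_2/g_1\to0$.
\end{theorem}

\begin{remark}
These are Theorems 1.1--1.3 of \cite{DHP}, with one improvement. In the Type 2 theorem, \cite{DHP} also allows zero density or a zero blow-up limit, and we show that neither occurs. We have also corrected three points in the statements of the arXiv version.

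(a) The Stokes profile is printed there with $\cos(\frac32\theta-\frac\pi2)$, which is negative in $\Sigma_S$.

(b) The slope of the Garabedian cone is $\cot\theta^*$, not $\tan\theta^*$, because $\theta$ is measured from the $y$-axis.

(c) Case 3 of Theorem \ref{T3} need not be a cusp with two branches. The weak solution $\psi=x^2y^2$, with $f\equiv-2$, has zero density and a single horizontal branch.
\end{remark}

\begin{remark}
The intermediate propositions of \cite{DHP} classify blow-up limits without Assumption \ref{A2}. We use that assumption earlier, so we recover the three theorems but not those propositions.
\end{remark}

Section 2 contains the lemmas common to the three types. Sections 3, 4 and 5 treat Types 1, 2 and 3.

\section{Mathematical setting of the blow-up}

Decrease $r_0$ so that $B^+_{r_0}(X_0)$ has compact closure in $\Omega$, and so that $r_0<x_0/2$ for Type 1. Integrating Assumption \ref{A1} from $X_0$ or from the axis, we have in this set
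\begin{equation}\label{growth}
|\nabla\psi|\le Cx\rho^{q/2},\qquad\psi\le C\rho^\kappa,\qquad\text{and}\qquad\psi\le Cx^2\rho^{q/2}\ \text{ if }p=1.
\end{equation}
Let $M$ bound $|f|$ on the range of $\psi$ there.

The rescaled variable ranges over $\HH=\R^2$ if $p=0$, and over $\HH=\{x\ge0\}$ if $p=1$. Put $\Gamma_r=(\Gamma-X_0)/r$ and
\[
a_r=r^{-p}(x_0+rx),\qquad b_r=r^{-q}(y_0+ry).
\]
As $r\to0$, $(a_r,b_r)$ tends to $(a,b)=(x_0,y)$, $(x,y_0)$, $(x,y)$ for Types 1, 2, 3. For small $r$,
\begin{equation}\label{resc}
|\nabla\psi_r|\le Ca_r|X|^{q/2},\qquad|\dv(a_r^{-1}\nabla\psi_r)|\le Mr^{1/2}a_r\quad\text{in }\operatorname{int}\HH\setminus\Gamma_r .
\end{equation}
The gradient bound holds a.e., so every sequence $r_m\to0$ has a subsequence with a blow-up limit $\psi_0\ge0$. We abbreviate the index $r_m$ to $m$. Suppose that $V\subset\operatorname{int}\HH$ is open and that each compact subset of $V$ misses $\Gamma_m$ for large $m$. Then \eqref{resc} and interior elliptic estimates give
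\begin{equation}\label{int}
\psi_m\to\psi_0\ \text{ in }C^1_{loc}(V),\qquad\dv(a^{-1}\nabla\psi_0)=0\ \text{ in }V.
\end{equation}
This applies to $V=\{\psi_0>0\}$ and, if $q=1$, to $V=\operatorname{int}\HH\cap\{y>0\}$.

\subsection{The flux inequality}
In the next lemma the test function need not vanish on the axis.

\begin{lemma}\label{flux}
Let $D\subset B^+_{r_0}(X_0)$ be open and $0\le\phi\in C^1_0(B_{r_0}(X_0))$. If $\psi=0$ on $\partial D\cap\operatorname{supp}\phi$, and in particular if $D=B^+_{r_0}(X_0)$, then
\[
\int_{\Gamma\cap D}\phi\sqrt{-y}\dH\le\int_D\Big(Mx\phi-\frac1x\nabla\psi\cdot\nabla\phi\Big)dX.
\]
\end{lemma}

\begin{proof}
Let $H_\varepsilon$ be smooth and nondecreasing, equal to $0$ on $[0,\varepsilon]$ and to $1$ on $[2\varepsilon,\infty)$. On $D$, the function $\phi H_\varepsilon(\psi)$ has compact support in $D\cap\{\psi>0\}$. Testing the equation with it gives
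\[
\int_D\phi\,H_\varepsilon'(\psi)\frac{|\nabla\psi|^2}x\,dX\le\int_D\Big(Mx\phi-\frac{H_\varepsilon(\psi)}x\nabla\psi\cdot\nabla\phi\Big)dX.
\]
As $\varepsilon\to0$, the right side tends to that of the lemma, since $\nabla\psi/x$ is bounded and vanishes a.e.\ on $\{\psi=0\}$.

Near a point of $\Gamma\cap D\cap\{y<0\}$, at least one side of $\Gamma$ is water. On that side $\psi$ is $C^1$ up to $\Gamma$, where $|\nabla\psi|/x=\sqrt{-y}>0$, so its level curves converge to $\Gamma$ in $C^1$. By the coarea formula, the measures $H_\varepsilon'(\psi)|\nabla\psi|^2x^{-1}dX$ on that side converge to $\sqrt{-y}\dH$ on $\Gamma$. These measures are nonnegative everywhere, so a partition of unity finishes the proof.
\end{proof}

\begin{lemma}\label{loc}
Let $\psi_m\to\psi_0$, and let $X_m\in\Gamma_m$ converge to $Z\in\HH\setminus\{O\}$. Then $b(Z)=0$ or $Z\in\partial\{\psi_0>0\}$.
\end{lemma}

\begin{proof}
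We know that $b(Z)\le0$ and $\psi_0(Z)=0$. If the conclusion fails, there is $s\in(0,|Z|/2)$ such that $\psi_0=0$ and $b_m\le b(Z)/2<0$ on $B_{2s}(Z)\cap\HH$ for large $m$. Take $0\le\phi\in C_0^1(B_{2s}(Z))$ with $\phi=1$ on $B_s(Z)$. After rescaling, Lemma \ref{flux} reads
\[
\int_{\Gamma_m}\phi\sqrt{-b_m}\dH\le Cr_m^{1/2}-\int_\HH a_m^{-1}\nabla\psi_m\cdot\nabla\phi\,dX.
\]
In $B_{2s}(Z)\cap\operatorname{int}\HH$ the fields $a_m^{-1}\nabla\psi_m$ are bounded and tend to zero as distributions. Hence the right side tends to zero. But a branch joins $X_m$ to $O$, so $\Gamma_m$ has length at least $s/2$ in $B_s(Z)$ for large $m$. The left side therefore stays away from zero, a contradiction.
\end{proof}

\subsection{Homogeneity}

\begin{lemma}\label{hom}
For Types 1 and 3, every blow-up limit is homogeneous of degree $\kappa$.
\end{lemma}

\begin{proof}
Here $y_0=0$ and $k=3+p$. Fix $\delta=r_0/3$. For small $\tau>0$ let $A=\{x>0,\ \tau<\rho<\delta\}$ and $h=\rho^{-k}\zeta(\rho)$. The cutoff $\zeta$ equals $1$ on $[\tau,\delta]$, is supported in $[\tau/2,2\delta]$, and satisfies $|\rho\zeta'|\le C$. Below, $O(1)$ means bounded independently of $\tau$.

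We use $\eta=h\,(X-X_0)$ in \eqref{DV}, and we test the equation with $h\,(\psi-\varepsilon)^+$ and let $\varepsilon\to0$. By \eqref{growth}, the vorticity terms in these two identities have integrands $O(\rho^{-3/2})$, and all other integrands are $O(\rho^{-2})$. So the vorticity terms and the two cutoff annuli contribute $O(1)$. So does any term with an extra factor $O(\rho)$, and we may therefore replace $\sigma:=(x-x_0)/x=p+O(\rho)$ by $p$. On $A$,
\begin{gather*}
\dv\frac\eta x=(2-k-\sigma)\frac{\rho^{-k}}x,\qquad\nabla\psi\cdot D\eta\,\nabla\psi=\rho^{-k}(|\nabla\psi|^2-k\psi_\rho^2),\\
\dv(xy\eta)=(\sigma-p)\rho^{-k}xy.
\end{gather*}
Since $k+p=2\kappa$, the two identities become
\[
\int_A\frac{\rho^{-k}}x\big(k\psi_\rho^2-\kappa|\nabla\psi|^2\big)dX=O(1),\qquad
\int_A\frac{\rho^{-k}}x\Big(|\nabla\psi|^2-k\frac{\psi\psi_\rho}\rho\Big)dX=O(1).
\]
Adding $\kappa$ times the second to the first gives
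\begin{equation}\label{h1}
\int_A\frac{\rho^{-k}}x\,\psi_\rho\Big(\psi_\rho-\kappa\frac\psi\rho\Big)dX=O(1).
\end{equation}
On the other hand,
\begin{equation}\label{h2}
\int_A\frac{\rho^{-k}}x\,\frac\psi\rho\Big(\psi_\rho-\kappa\frac\psi\rho\Big)dX=\frac12\iint_A\frac{\rho^p}x\,\partial_\rho\big(\rho^{-2\kappa}\psi^2\big)\,d\rho\,d\theta=O(1).
\end{equation}
Indeed, if $p=1$, then $\rho/x=1/\sin\theta$ and $\rho^{-5}\psi^2\le C\sin^4\theta$. If $p=0$, then $1/x=1/x_0+O(\rho)$, and $\rho^{-3}\psi^2$ is bounded with radial derivative $O(1/\rho)$.

Subtracting $\kappa$ times \eqref{h2} from \eqref{h1} and letting $\tau\to0$, we obtain
\[
\int_{B_\delta^+(X_0)}\frac{\rho^{-k}}x\Big(\psi_\rho-\kappa\frac\psi\rho\Big)^2dX<\infty .
\]
For fixed $R$, the part of this integral over $B^+_{Rr}(X_0)$ tends to zero with $r$, and it equals
\[
\int_{B_R\cap\HH}a_r^{-1}|X|^{-k-2}(X\cdot\nabla\psi_r-\kappa\psi_r)^2\,dX.
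\]
Hence $X\cdot\nabla\psi_0=\kappa\psi_0$ as distributions.
\end{proof}

\subsection{Passing to the limit}
In this subsection $\psi_0$ is a blow-up limit, homogeneous of degree $\kappa$, such that $\Sigma=\{\psi_0>0\}$ is empty or is one sector of opening at most $\pi$. Then
\[
K=\partial\Sigma\cup\{X\in\HH:b(X)=0\}
\]
is a finite union of rays from $O$. By Lemma \ref{loc}, each compact subset of $\operatorname{int}\HH\setminus K$ misses $\Gamma_m$ for large $m$. So $\nabla\psi_m\to\nabla\psi_0$ there, by \eqref{int}. A connected set that misses $\Gamma_m$ is all water or all air. Thus, along a subsequence, $I_{\{\psi_m>0\}}$ converges pointwise on $\operatorname{int}\HH\setminus K$ to a function $I_0$. This function equals $0$ or $1$ on each of the finitely many components, and $I_0=1$ on $\Sigma$. By \eqref{resc} and bounded convergence, $\psi_m\to\psi_0$ strongly in $W^{1,2}_{loc}$ with weight $1/a$.

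\begin{lemma}\label{limit}
\textup{(i)} $\D(r_m)\to-\int_{B_1\cap\HH}ab\,I_0\,dX$.

\textup{(ii)} Let $E$ be an edge of $\Sigma$ that does not lie on $\partial\HH$. Then $|\nabla\psi_0|^2=-a^2b$ on $E$, and $I_0=0$ on the outer side of $E$.
\end{lemma}

\begin{proof}
(i) After rescaling,
\[
\D(r)=\int_{B_1\cap\HH}\big(a_r^{-1}|\nabla\psi_r|^2-a_rb_rI_{\{\psi_r>0\}}\big)dX-\kappa\int_{\partial B_1\cap\HH}a_r^{-1}\psi_r^2\dH+o(1).
\]
The integrands are bounded and converge a.e. In the limit the first and last terms cancel, by Green's formula in $B_1\cap\Sigma$ and homogeneity.

(ii) In $\Sigma$, the angular part of $\psi_0$ is a nonzero solution of a linear second order equation that is regular at $E$. So $\psi_0$ is smooth up to $E\setminus\{O\}$, and $\nabla\psi_0\ne0$ there. Let $\eta$ be supported in a small disc that is centered on $E$ and meets no other ray of $K$. Rescaling \eqref{DV} and using bounded convergence, we get
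\[
\int\Big(|\nabla\psi_0|^2\dv\frac\eta a-\frac2a\nabla\psi_0\cdot D\eta\,\nabla\psi_0-I_0\dv(ab\eta)\Big)dX=0.
\]
In $\Sigma$, the first two terms are the divergence of $a^{-1}\big(|\nabla\psi_0|^2\eta-2(\eta\cdot\nabla\psi_0)\nabla\psi_0\big)$, and $\nabla\psi_0$ is normal to $E$. Let $\bar I\in\{0,1\}$ be the value of $I_0$ on the outer side. The divergence theorem gives $|\nabla\psi_0|^2=-(1-\bar I)a^2b$ on $E$. The left side is not zero, so $\bar I=0$.
\end{proof}

\begin{lemma}\label{curve}
Suppose in addition that $\psi_r\to\psi_0$ as $r\to0$. Then $I_0$ does not depend on the sequence, and
\[
\D(0+)=-\int_{B_1\cap\HH}ab\,I_0\,dX.
\]
Each branch is tangent at $X_0$ to a ray of $K$. Each ray across which $I_0$ jumps is tangent to a branch.
\end{lemma}

\begin{proof}
If $Z\in\operatorname{int}\HH\setminus K$, then $X_0+rZ\notin\Gamma$ for all small $r$, by Lemma \ref{loc}. These points form a segment, which is all water or all air. This determines $I_0(Z)$, and Lemma \ref{limit}(i) gives the density.

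Apply Lemma \ref{loc} with $r_m=|g(t_m)-X_0|$. It shows that the limit points of the direction $(g(t)-X_0)/|g(t)-X_0|$ along a branch lie in the finite set $K\cap\partial B_1$. They form a connected set, so there is only one.

Finally, if no branch is tangent to a given ray, then a small disc centered on that ray misses $\Gamma_r$ for small $r$. Hence $I_0$ does not jump across it.
\end{proof}

\section{The profile near a Type 1 degenerate point}

\begin{proposition}\label{P1}
Either $\psi_r\to0$ or $\psi_r\to U_S$ as $r\to0$.
\end{proposition}

\begin{proof}
Let $\psi_0\not\equiv0$ be a blow-up limit. By Lemma \ref{hom}, $\psi_0=\rho^{3/2}w(\theta)$. By \eqref{int}, $w''+\frac94w=0$ wherever $w>0$, and also for $|\theta|<\pi/2$. A nonzero solution changes sign on every interval longer than $2\pi/3$, so $w=0$ for $|\theta|\le\pi/2$. Each component of $\{w>0\}$ is therefore an interval $(\theta_1,\theta_1+\frac{2\pi}3)\subset(\frac\pi2,\frac{3\pi}2)$, on which $w=c\sin\frac32(\theta-\theta_1)$. There is room for only one such interval. Lemma \ref{limit}(ii) gives
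\[
\tfrac94c^2=-x_0^2\cos\theta_1=-x_0^2\cos\big(\theta_1+\tfrac{2\pi}3\big).
\]
Hence $\theta_1=2\pi/3$ and $c=\sqrt2\,x_0/3$, that is, $\psi_0=U_S$.

The continuous function $r\mapsto\sup_{B_1\cap\HH}\psi_r$ now has at most two limit values as $r\to0$. So it converges, and only one of the limits $0$ and $U_S$ occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We apply Lemma \ref{curve}. Suppose that $\psi_0=U_S$. By Lemma \ref{limit}(ii), $I_0$ jumps across both edges of $\Sigma_S$. So there are two branches, one tangent to each edge, and their slopes are $\pm1/\sqrt3$. No branch is left for the horizontal rays, so $I_0=I_{\Sigma_S}$. This is Case 1.

Suppose that $\psi_0=0$. Then $K=\{y=0\}$, so each branch is horizontal, and $I_0$ is constant on the upper and on the lower half-plane. If the two constants differ, then each horizontal ray is tangent to a branch, and we have Case 2. If they agree, then $\D(0+)=0$, and we have Case 3.

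In no case is a branch vertical, so $g_1(t)\neq x_0$ for small $t\ne0$. The cases are exclusive because their densities differ (Table \ref{tab}).
\end{proof}

\section{The profile near a Type 2 degenerate point}

We use one classical fact \cite[Theorem 4.1.8]{H}. A locally integrable function with nonnegative distributional Laplacian agrees a.e.\ with an upper semicontinuous function whose value at each point is at most its mean over balls centered there.

\begin{proposition}\label{P2}
There is $c>0$ such that $\psi_r\to cx^2$ as $r\to0$.
\end{proposition}

\begin{proof}
For $\xi=(\xi',y)\in\R^4\times\R$, put $x=|\xi'|$ and $v(\xi)=\psi(x,y)/x^2$. By \eqref{growth}, $v$ is bounded near $\xi_0=(0,y_0)$. Let $\varphi\ge0$ be a smooth function on $\R^5$, supported near $\xi_0$ and depending only on $(x,y)$. Then
\[
\dv\big(x^{-1}\nabla(x^2\varphi)\big)=x\varphi_{xx}+3\varphi_x+x\varphi_{yy}=x\Delta_\xi\varphi .
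\]
Take $\phi=x^2\varphi$ in Lemma \ref{flux}, drop the left side, and integrate by parts. Since $\psi=0$ on the axis, we get
\[
\int(v\Delta_\xi\varphi+M\varphi)\,x^3\,dX\ge0 .
\]
Up to a constant, $x^3dX$ is the volume element of $\R^5$. A general test function can be averaged over rotations of $\xi'$, so $\Delta_\xi v\ge-M$ as distributions near $\xi_0$.

Let $\tilde v$ be the subharmonic representative of $v+M|\xi-\xi_0|^2/10$, and let $c=\tilde v(\xi_0)$. On the ball of radius $r$ about $\xi_0$, upper semicontinuity gives $\sup\tilde v\le c+o(1)$, while the mean of $\tilde v$ is at least $c$. So $c\geq0$, and the mean of $|v-c|$ over this ball tends to zero. Since $\psi_r=x^2v(\xi_0+r\xi)$, every blow-up limit equals $cx^2$.

Finally, $\Gamma_r$ meets $\partial B_1$ for small $r$, and $b=y_0\ne0$. By Lemma \ref{loc}, the set $\partial\{cx^2>0\}$ is not empty, so $c>0$.
\end{proof}

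\begin{proof}[Proof of Theorem \ref{T2}]
Here $K$ is the axis and $I_0=1$. Lemma \ref{curve} gives the density and shows that each branch is vertical. It remains to exclude two branches with the same direction. Suppose that both point upward; the other case is the same.

For a small $\delta>0$, follow each branch until it first meets $\partial B_\delta(X_0)$. This gives two cross-cuts $\gamma_1,\gamma_2$ of the half-disc $B_\delta^+(X_0)$, with only $X_0$ in common. Number them so that $\gamma_1$ ends nearer to the top of the circle. By the Jordan curve theorem, $\gamma_2$ divides the half-disc into two domains. The domain $D$ adjacent to the upper half of the diameter contains $\gamma_1$, apart from its endpoints.

Given $\varepsilon>0$, the sector $\{0<\rho<r,\ \varepsilon<\theta<\pi\}$ misses $\gamma_2$ for small $r$. It is adjacent to the lower half of the diameter, so it misses $D$. Hence $|D\cap B_r(X_0)|=o(r^2)$.

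Apply Lemma \ref{flux} to $D$, with $\phi$ supported in $B_{2r}(X_0)$, $\phi=1$ on $B_r(X_0)$, $0\le\phi\le1$ and $|\nabla\phi|\le2/r$. The left side is at least $r\sqrt{-y_0/2}$, because of $\gamma_1$. Since $\nabla\psi/x$ is bounded, the right side is at most $Cr^{-1}|D\cap B_{2r}(X_0)|=o(r)$. This is a contradiction.
\end{proof}

\section{The profile near the Type 3 degenerate point}

\begin{proposition}\label{P3}
Either $\psi_r\to0$ or $\psi_r\to U_G$ as $r\to0$.
\end{proposition}

\begin{proof}
Let $\psi_0\not\equiv0$ be a blow-up limit. By Lemma \ref{hom}, $\psi_0=\rho^{5/2}w(z)$ with $z=\cos\theta$. We have $w(\pm1)=0$, and $w$ is Lipschitz on $[-1,1]$ by \eqref{resc}. By \eqref{int},
\begin{equation}\label{ode}
(1-z^2)w''+\tfrac{15}4w=0
\end{equation}
wherever $w>0$, and also on $(0,1)$.

Let $(z_1,z_2)$ be a component of $\{w>0\}$. There $w$ is concave, so it has one-sided derivatives $w'(z_1)\ge0\ge w'(z_2)$. If a polynomial $u$ satisfies $(1-z^2)u''+\lambda u=0$, then
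\begin{equation}\label{sturm}
\Big(\lambda-\frac{15}4\Big)\int_{z_1}^{z_2}\frac{uw}{1-z^2}\,dz=u(z_2)w'(z_2)-u(z_1)w'(z_1).
\end{equation}
The choice $u=1-z^2$, $\lambda=2$ shows that $(z_1,z_2)\ne(-1,1)$. The choices $u=\pm z(1-z^2)$, $\lambda=6$ show that $(z_1,z_2)$ lies in neither $(0,1)$ nor $(-1,0)$. Thus every component contains $0$, and there is only one. A zero of $w\ge0$ in $(0,1)$ would be a double zero and would force $w\equiv0$ on $(0,1)$. Hence $z_2=1$ and $-1<z_1<0$.

Let $W=(1-z^2)P_{3/2}'$. It is smooth at $z=1$ and vanishes there. Legendre's equation says that $W'=-\frac{15}4P_{3/2}$, so $W$ solves \eqref{ode}, and $W'(1)=-\frac{15}4$. The function $wW'-w'W$ is constant on $(z_1,1)$ and tends to zero as $z\to1$. So $w=cW$ there with $c>0$, and $W(z_1)=0$. Applying \eqref{sturm} with $\lambda=6$ to $\pm W$ shows that $W$ cannot have two zeros in $(-1,0)$. Therefore $z_1=z^*$.

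On the edge $\theta=\theta^*$, Lemma \ref{limit}(ii) reads $c^2W'(z^*)^2=-z^*$. This gives $c=C_0$ and $\psi_0=U_G$. As in Proposition \ref{P1}, only one of the limits $0$ and $U_G$ occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Since $\Gamma\subset\{x>0\}$, we have $g_1(t)>0$ for $t\ne0$. We again apply Lemma \ref{curve}.

Suppose that $\psi_0=U_G$. Then $K$ consists of the rays $\theta=0$, $\theta=\pi/2$ and $\theta=\theta^*$. No branch is tangent to the first, since $\Gamma\subset\{y\le0\}$. None is tangent to the second, since $U_G>0$ there. So every branch is tangent to the third, and $g_2/g_1\to\cot\theta^*$. By Lemma \ref{limit}(ii), $I_0=I_{\Sigma_G}$. This is Case 1.

Suppose that $\psi_0=0$. Then $K$ is the single ray $\theta=\pi/2$, so $g_2/g_1\to0$. The function $I_0$ is constant on each of the two quadrants. We have Case 2 if the two constants differ, and Case 3 if they agree. The cases are exclusive because their densities differ.
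\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} H. W. Alt and L. A. Caffarelli, Existence and regularity for a minimum problem with free boundary, \emph{J. Reine Angew. Math.} 325 (1981), 105--144.

\bibitem{AF} C. J. Amick and L. E. Fraenkel, The uniqueness of Hill's spherical vortex, \emph{Arch. Rational Mech. Anal.} 92 (1986), 91--119.

\bibitem{AFT} C. J. Amick, L. E. Fraenkel and J. F. Toland, On the Stokes conjecture for the wave of extreme form, \emph{Acta Math.} 148 (1982), 193--214.

\bibitem{DHP} L. Du, J. Huang and Y. Pu, The free boundary of steady axisymmetric inviscid flow with vorticity I: near the degenerate point, arXiv:2203.09339.

\bibitem{DPY} L. Du, Y. Pu and C. Yang, Nonexistence of cusp singularities for gravity waves of extreme form, arXiv:2611.11776.

\bibitem{DY23} L. Du and C. Yang, The non-existence of horizontally flat singularity for steady axisymmetric free surface flows near stagnation points, arXiv:2309.09417.

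\bibitem{DY26} L. Du and C. Yang, The singularity at degenerate points in steady axisymmetric compressible free surface flows with gravity, arXiv:2602.20506.

\bibitem{DYZ} L. Du, C. Yang and F. Zhang, Optimal local gradient estimate for gravity water waves and its application to the Stokes conjecture, arXiv:2611.24046.

\bibitem{G} P. R. Garabedian, A remark about pointed bubbles, \emph{Comm. Pure Appl. Math.} 38 (1985), 609--612.

\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{Ni} W.-M. Ni, On the existence of global vortex rings, \emph{J. Analyse Math.} 37 (1980), 208--247.

\bibitem{Pl} P. I. Plotnikov, Proof of the Stokes conjecture in the theory of surface waves, \emph{Stud. Appl. Math.} 108 (2002), 217--244 (Russian original 1982).

\bibitem{VW11} E. V\u arv\u aruc\u a and G. S. Weiss, A geometric approach to generalized Stokes conjectures, \emph{Acta Math.} 206 (2011), 363--403.

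\bibitem{VW12} E. V\u arv\u aruc\u a and G. S. Weiss, The Stokes conjecture for waves with vorticity, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 29 (2012), 861--885.

\bibitem{VW14} E. V\u arv\u aruc\u a and G. S. Weiss, Singularities of steady axisymmetric free surface flows with gravity, \emph{Comm. Pure Appl. Math.} 67 (2014), 1263--1306; arXiv:1210.3682.

\bibitem{W} G. S. Weiss, Partial regularity for a minimum problem with free boundary, \emph{J. Geom. Anal.} 9 (1999), 317--326.

\end{thebibliography}

\end{document}
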